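\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}

\title[Asymptotic components and strong orbit equivalence]{Prescribing asymptotic components in a strong orbit equivalence class: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37B10}
\keywords{Minimal Cantor systems, strong orbit equivalence, asymptotic components, Toeplitz subshifts, automorphism groups}

\begin{document}

\begin{abstract}
Cheriyath and Donoso showed that every strong orbit equivalence class of minimal Cantor systems contains subshifts with any positive finite number, countably many, or uncountably many asymptotic components. We give a short proof in which one ordering of a Bratteli diagram handles all cases. The components are put in bijection with an inverse limit of finite sets chosen in advance, and no entropy theory is needed. The same construction gives the Toeplitz version of the theorem, and it realizes a continuum of components with zero entropy.
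\end{abstract}

\maketitle

\section{Introduction}

Strong orbit equivalence identifies two minimal Cantor systems when a homeomorphism matches their orbits and each of the resulting time changes is continuous away from one point. By the work of Herman, Putnam and Skau \cite{HPS92} and of Giordano, Putnam and Skau \cite{GPS95}, every such system is described by an ordered Bratteli diagram, and its class does not depend on the order. This leaves room to change many conjugacy invariants inside a class, for example the entropy \cite{BH94,Sug07,CD26} and the growth of the word complexity \cite{CD20,CD26}.

The invariant considered here is the number of asymptotic components, which is a basic tool for bounding the automorphism group of a minimal subshift \cite{DDMP16}. Cheriyath and Donoso \cite{ChD25} proved that this number can be prescribed in every class. Their proof has three parts. The finite and countable cases use two families of $\mathcal S$-adic subshifts, built on a normal form for diagrams from \cite{CD20}, and a case analysis of the places where two sequences can separate. The uncountable case uses the theorem of Blanchard, Host and Ruette on asymptotic pairs in positive entropy \cite{BHR02}, together with Sugisaki's realization of positive entropy by subshifts \cite{Sug07}; the latter has a newer proof in \cite{CD26}. Toeplitz subshifts are treated by a further construction.

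We replace all of this by one construction. The edges are ordered so that, at each level, a letter can be followed only by itself or by its cyclic successor. A left-infinite word can then branch in just one way, dictated by its last letter, and no case analysis is left. The branching words of consecutive levels are in bijection, and their last letters run through an inverse limit that we are free to choose. A descent on lengths shows that different branching words give different components.

Several ingredients come from earlier work. From \cite{ChD25} we take the plan of reordering edges, the use of repeated letters in a prefix to position the branchings, and the use of a marker to find the cuts between images of letters. Our morphisms are a variant of those in \cite[Section 6]{ChD25}, and the way we decode them follows that section. They are also related to the left-to-right morphisms of \cite{DDMP21}. Applying a morphism and appending a longest common prefix is the classical way to follow special words \cite{Cas97,KP09}; see \cite{BDH03,Yas11} for asymptotic orbits and branch points of substitutions. What we add is the use of the cyclic rule to make this operation a bijection, the resulting inverse limit, and the descent.

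\subsection{Main results}
The following statement contains \cite[Theorem 1.2]{ChD25}, with the uncountable cardinal specified as in the abstract of that paper.

\begin{theorem}\label{thm:main}
Let $(X,T)$ be a minimal Cantor system and let $\kappa\in\{1,2,3,\dots\}\cup\{\aleph_0,2^{\aleph_0}\}$. Some minimal subshift strong orbit equivalent to $(X,T)$ has exactly $\kappa$ asymptotic components.
\end{theorem}

The proof relies only on the two standard facts recalled in Theorems~\ref{thm:HPS} and~\ref{thm:GPS}. In particular, it does not use the entropy criterion \cite[Theorem 1.1]{ChD25}, which we do not reprove. All our examples have zero entropy, including those with a continuum of components (Remark~\ref{rem:entropy}). We also recover \cite[Corollary 1.3 and Theorem 1.4]{ChD25}.

\begin{corollary}\label{cor:aut}
Every strong orbit equivalence class of minimal Cantor systems contains a minimal subshift whose only automorphisms are the powers of the shift.
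\end{corollary}

\begin{theorem}\label{thm:toeplitz}
If the class of $(X,T)$ contains a Toeplitz subshift, then the subshift in Theorem~\ref{thm:main} can be taken to be Toeplitz.
\end{theorem}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and prepares the diagram. Section~\ref{sec:asym} reduces the count of components to a count of left-infinite words. Section~\ref{sec:main} contains the construction and the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:toeplitz} deduces Theorem~\ref{thm:toeplitz}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minimal Cantor systems and subshifts}
We write $\N=\{1,2,\dots\}$. A \emph{minimal Cantor system} is a homeomorphism of a Cantor space all of whose orbits are dense. A \emph{subshift} is a closed set $Y\subseteq\mathcal A^\Z$, with $\mathcal A$ finite, such that $S(Y)=Y$, where $(Sy)_t=y_{t+1}$.

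A \emph{past} of $Y$ is a left-infinite word $y_{(-\infty,t]}$ with $y\in Y$ and $t\in\Z$. We regard it as a word and forget the position $t$. A non-empty finite word occurring in $Y$, or a past of $Y$, is \emph{allowed}. An allowed word $p$ is \emph{special} if $pb$ is allowed for at least two letters $b$. By compactness, a left-infinite word with arbitrarily long special finite suffixes is a special past.

\subsection{Bratteli--Vershik systems}
We follow the usual conventions; see \cite{DP22}. A Bratteli diagram has finite vertex sets $V_0,V_1,\dots$, where $V_0$ consists of the root, and finite sets $E_n$ of edges from $V_{n-1}$ to $V_n$. An edge $e$ has source $s(e)$ and range $r(e)$. The number of edges from $b\in V_n$ to $a\in V_{n+1}$ is denoted by $A_n(a,b)$. \emph{Telescoping} keeps a subsequence of levels, including the root, and takes the paths between them as edges. Two diagrams are \emph{equivalent} if they are linked by a finite chain of telescopings, in either direction, and isomorphisms. A diagram is \emph{simple} if some telescoping has only positive matrices $A_n$. It has the \emph{equal path number property} if any two vertices of the same level receive the same number of edges. Telescoping preserves this property.

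An \emph{order} on a diagram is a linear order on each set $r^{-1}(a)$. An ordered diagram $B$ is \emph{properly ordered} if it is simple, exactly one infinite path consists of minimal edges, and exactly one consists of maximal edges. Let $X_B$ be the space of infinite paths from the root, which we always assume to be infinite. The \emph{Vershik map} $T_B$ replaces the first non-maximal edge of a path by its successor, and the earlier edges by minimal ones. It sends the maximal path to the minimal path.

\begin{theorem}[\cite{HPS92}]\label{thm:HPS}
If $B$ is properly ordered, then $(X_B,T_B)$ is a minimal Cantor system. Every minimal Cantor system is conjugate to one of this form.
\end{theorem}

\subsection{Strong orbit equivalence}
Minimal Cantor systems $(X,T)$ and $(X',T')$ are \emph{strong orbit equivalent} if there are a homeomorphism $\phi\colon X\to X'$ and maps $\alpha,\beta\colon X\to\Z$, each discontinuous at no more than one point, with $\phi(Tx)=T'^{\alpha(x)}\phi(x)$ and $\phi(T^{\beta(x)}x)=T'\phi(x)$ for all $x$.

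\begin{theorem}[{\cite[Theorem 2.1]{GPS95}, with \cite{HPS92}}]\label{thm:GPS}
If two properly ordered diagrams are equivalent as unordered diagrams, then their Vershik systems are strong orbit equivalent.
\end{theorem}

We need many vertices and a few edges between any two of them. The standard operation of splitting edges provides both.

\begin{lemma}\label{lem:diagram}
Let $(N_n)_{n\ge1}$ be positive integers. Every simple diagram with infinitely many infinite paths is equivalent to a diagram in which each vertex of $V_1$ receives exactly one edge and, for all $n\ge1$, $|V_n|>N_n$ and every entry of $A_n$ is at least $6$. If the first diagram has the equal path number property, so does the second.
\end{lemma}

\begin{proof}
The hypotheses allow us to make the entries of each matrix as large as we wish by telescoping. So assume that they are all at least $6$ and that $|E_{2n-1}|>N_n$. Put a new vertex in the middle of each edge of $E_1,E_3,E_5,\dots$. Telescoping to the old levels undoes this operation; telescope instead to the new levels. The $n$th level of the resulting equivalent diagram is $E_{2n-1}$. Each vertex of its first level receives one edge, and $e\in E_{2n-1}$ is joined to $e'\in E_{2n+1}$ by $A_{2n-1}(s(e'),r(e))\ge6$ edges. Inserting the midpoints preserves the equal path number property, since a new vertex receives one edge and an old vertex receives as many as before.
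\end{proof}

\subsection{Morphisms read on a diagram}
Let $B$ be properly ordered and let $n\ge1$. For $a\in V_{n+1}$, let $\tau_n(a)$ be the word on $V_n$ that lists the sources of the edges of $r^{-1}(a)$ in order. We call these words \emph{blocks}, and we extend $\tau_n$ to finite and infinite words by concatenation. For a two-sided sequence $y$, the block $\tau_n(y_0)$ starts at coordinate $0$ of $\tau_n(y)$.

The infinite paths through a vertex $a\in V_n$ form a tower, whose floors are the cylinders given by the finite paths from the root to $a$. An orbit of $T_B$ climbs such a tower floor by floor and then enters a tower of the same level at the bottom. For $x\in X_B$, let $x^{(n)}\in V_n^\Z$ list the towers of level $n$ climbed by the orbit of $x$, with one letter for each passage and with the passage containing $x$ at coordinate $0$. The map $x\mapsto x^{(n)}$ is continuous and its image is shift invariant, so
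\[
Y_n=\{x^{(n)}\mid x\in X_B\}
\]
is a subshift. To climb the tower of $a\in V_{n+1}$ is to climb in turn the towers listed in $\tau_n(a)$. Hence, if the $(n+1)$st edge of $x$ has $j$ predecessors, then
\begin{equation}\label{eq:levels}
x^{(n)}=S^j\tau_n\big(x^{(n+1)}\big),\qquad 0\le j<\big|\tau_n\big(x^{(n+1)}_0\big)\big|.
\end{equation}
In particular, $Y_n$ consists of the shifts of the sequences $\tau_n(y)$, $y\in Y_{n+1}$.

\section{Asymptotic components and automorphism groups}\label{sec:asym}

Two points of a subshift are (left) \emph{asymptotic} if they agree at all sufficiently negative coordinates. Two orbits are asymptotic if they contain asymptotic points, that is, if they have a past in common. This is an equivalence relation on orbits. As in \cite{ChD25}, an \emph{asymptotic component} is a class containing more than one orbit.

\begin{lemma}\label{lem:components}
Let $Y$ be an infinite minimal subshift. Suppose that there is no special past $p$ and non-empty finite word $u$ such that $pu$ is also a special past. Then the asymptotic components of $Y$ are in bijection with its special pasts.
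\end{lemma}

\begin{proof}
Given a special past $p$, take $y,z\in Y$ with $y_{(-\infty,0)}=z_{(-\infty,0)}=p$ and $y_0\ne z_0$. These points lie in different orbits, for otherwise $p$ would have a periodic left tail and $Y$ would contain a periodic point. So the orbits having $p$ as a past belong to a component $C(p)$. Every component has this form, as one sees by cutting two distinct asymptotic points just before their first difference.

If $C(p)=C(p')$, then $p=qu$ and $p'=qu'$ for a past $q$ and finite words $u,u'$. Choose them with $|u|+|u'|$ minimal. Then $q$ is special: either it equals $p$ or $p'$, or $u$ and $u'$ begin with different letters. By hypothesis $u$ and $u'$ are empty, so $p=p'$.
\end{proof}

An \emph{automorphism} of $Y$ is a homeomorphism commuting with $S$. The next fact and its proof are from \cite{DDMP16}; they are needed only for Corollary~\ref{cor:aut}.

\begin{proposition}\label{prop:aut}
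If a minimal subshift has exactly one asymptotic component, then each of its automorphisms is a power of $S$.
\end{proposition}

\begin{proof}
Let the orbit of $y$ belong to the component. An automorphism $\phi$ preserves the component, so $S^j\phi(y)$ is asymptotic to $y$ for some $j$. Then $S^j\phi$ fixes every limit point of $(S^{-i}y)_{i\ge0}$, and by minimality it is the identity.
\end{proof}

\section{Subshifts with a prescribed number of asymptotic components}\label{sec:main}

Fix a minimal Cantor system $(X,T)$ and bounded non-decreasing maps $g_n\colon\N\to\N$, $n\ge1$. Put
\[
K=\{(a_n)_{n\ge1}\in\N^\N\mid a_n=g_n(a_{n+1})\text{ for all }n\}.
\]
We construct a subshift in the class of $(X,T)$ whose components are indexed by $K$.

\subsection{A directive sequence of morphisms}
Take a diagram for $(X,T)$, forget its order, and apply Lemma~\ref{lem:diagram} with $N_n=\max g_n$. Write $V_n=\{1,\dots,m_n\}$, so that $m_n\ge 2$ and all values of $g_n$ are smaller than $m_n$. For $a\in V_n$, let $a^+$ be the cyclic successor of $a$: thus $a^+=a+1$ if $a<m_n$, and $m_n^+=1$. Give each letter a \emph{color}
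\[
c(1)=2,\qquad c(a)=3\ \text{ for even }a,\qquad c(a)=4\ \text{ for odd }a>1.
\]
What matters is that $c(a)\ne c(a^+)$ and that no other letter has the color of $1$.

\begin{definition}\label{def:order}
Let $n\ge1$ and $a\in V_{n+1}$, and write $m=m_n$ and $g=g_n(a)$. Order the edges with range $a$ so that
\[
\tau_n(a)=\underbrace{1\,2\cdots(g-1)\;g^{c(a)}\,(g+1)\cdots m}_{\text{first lap}}\ \ \underbrace{1^{\ell_1}\,2^{\ell_2}\cdots m^{\ell_m}}_{\text{second lap}},
\]
where $\ell_g=A_n(a,g)-c(a)$ and $\ell_b=A_n(a,b)-1$ for $b\ne g$. Call the resulting ordered diagram $B$.
\end{definition}

The first lap runs through the alphabet and repeats only the letter $g<m$. The second lap uses up the remaining edges, and all its exponents are at least $2$. Every block begins with $1$ and ends with $m_n$. So a minimal path passes through the vertex $1$ at every level and a maximal path through $m_n$, and $B$ is properly ordered. By Theorem~\ref{thm:GPS}, $(X_B,T_B)$ is strong orbit equivalent to $(X,T)$.

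We use three properties of the blocks.
\begin{itemize}
\item[(P1)] The allowed words of length two in $Y_n$ are exactly $bb$ and $bb^+$, $b\in V_n$. Every past of $Y_n$ contains the letter $1$ infinitely often.
\item[(P2)] In a left-infinite or two-sided concatenation of blocks, the blocks start exactly at the letters $1$ that are preceded by $m_nm_n$.
\item[(P3)] For $d\in V_{n+1}$, the longest common prefix $w_n(d)$ of $\tau_n(d)$ and $\tau_n(d^+)$ is non-empty and shorter than both. Its last letter is $\min\{g_n(d),g_n(d^+)\}$.
\end{itemize}
The first two are read off the definition. For (P3), let $b$ be this minimum. The two blocks begin with $1\,2\cdots(b-1)\,b^e\,(b+1)$ for two different exponents $e\ge1$. Indeed, the exponents are $c(d)$ and $c(d^+)$ if $g_n(d)=g_n(d^+)$, and otherwise exactly one of them equals $1$.

\subsection{Auxiliary lemmas}
A \emph{decomposition} of a past $p$ of $Y_n$ is a pair $(q,w)$ such that $p=\tau_n(q)w$, where $w$ is a non-empty prefix of $\tau_n(a)$ for some letter $a$ such that $qa$ is a past of $Y_{n+1}$.

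\begin{lemma}\label{lem:decode}
Every past of $Y_n$ has exactly one decomposition. The map $x\mapsto x^{(1)}$ is a conjugacy from $(X_B,T_B)$ onto $(Y_1,S)$.
\end{lemma}

\begin{proof}
A decomposition $(q,w)$ of a past $p$ exists by \eqref{eq:levels}. By (P2), $p$ determines $w$ and the division of $\tau_n(q)$ into blocks. The first lap of a block $\tau_n(a)$ shows $c(a)$, so we know the color of every letter of $q$. The colors locate the letters $1$, which occur arbitrarily far to the left. From each of them we can read $q$ rightwards: by (P1), the letter after $a$ is $a$ if the color stays the same and $a^+$ if it changes. Thus $p$ determines $q$.

Applied to two-sided sequences, the same reading recovers $j$ and $x^{(n+1)}$ from $x^{(n)}$ in \eqref{eq:levels}. So $x^{(1)}$ determines the range of each edge of $x$ and its number of predecessors, and hence determines $x$. The map $x\mapsto x^{(1)}$ is therefore a homeomorphism onto $Y_1$. It carries $T_B$ to $S$ because the towers of level $1$ have height one.
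\end{proof}

Let $R_n$ be the set of special pasts of $Y_n$. For a finite or left-infinite word $q$ on $V_{n+1}$ with last letter $d$, define
\[
\Phi_n(q)=\tau_n(q)\,w_n(d).
\]

\begin{lemma}\label{lem:bijection}
The map $\Phi_n$ sends special words of $Y_{n+1}$ to special words of $Y_n$, and it is a bijection from $R_{n+1}$ onto $R_n$.
\end{lemma}

\begin{proof}
If $q$ is special and ends in $d$, then $qd$ and $qd^+$ are allowed by (P1). Their images under $\tau_n$ are allowed and separate right after $\Phi_n(q)$, by (P3). So $\Phi_n(q)$ is special. For $q\in R_{n+1}$, the pair $(q,w_n(d))$ is the decomposition of $\Phi_n(q)$, which gives injectivity.

Now let $p\in R_n$ have decomposition $(q,w)$, and let $d$ be the last letter of $q$. Take letters $b\ne b'$ with $pb$ and $pb'$ allowed, and apply \eqref{eq:levels} to points of $Y_n$ having these pasts. Since the decomposition of $p$ is unique, we obtain letters $a,a'$ such that $qa$ and $qa'$ are allowed, $wb$ is a prefix of $\tau_n(a)1$, and $wb'$ is a prefix of $\tau_n(a')1$. Then $a\ne a'$, so $q$ is special and $\{a,a'\}=\{d,d^+\}$. By (P3), $w=w_n(d)$, that is, $p=\Phi_n(q)$.
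\end{proof}

\begin{lemma}\label{lem:descent}
If $p\in R_n$ and $u$ is a non-empty finite word, then $pu\notin R_n$.
\end{lemma}

\begin{proof}
Take a counterexample with $|u|$ minimal over all levels $n$. By Lemma~\ref{lem:bijection},
\[
p=\Phi_n(q)=\tau_n(q)w\quad\text{and}\quad pu=\Phi_n(q')=\tau_n(q')w'
\]
with $q,q'\in R_{n+1}$. Erasing the last $|u|$ letters of $\tau_n(q')w'$ leaves a decomposition of $p$, which must be $(q,w)$. Hence $q'=qv$ for a finite word $v$, and $wu=\tau_n(v)w'$. The word $v$ is non-empty, since $q'=q$ would give $w'=w$ and $|u|=0$. By (P1) and (P3), $w$ is shorter than the first block of $\tau_n(v)$. So $u$ contains a letter from each of the $|v|$ blocks, followed by the non-empty word $w'$. Thus $|v|<|u|$, and $q,qv\in R_{n+1}$ is a smaller counterexample.
\end{proof}

\begin{lemma}\label{lem:limit}
The set $R_1$ is in bijection with $K$.
\end{lemma}

\begin{proof}
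By Lemma~\ref{lem:bijection}, we may identify $R_1$ with the set of \emph{chains} $(p_n)_{n\ge1}$, where $p_n\in R_n$ and $p_n=\Phi_n(p_{n+1})$. Let $a_n$ be the last letter of $p_n$. By (P3), $a_n=\min\{g_n(a_{n+1}),g_n(a_{n+1}^+)\}<m_n$ for all $n$. So $a_{n+1}^+=a_{n+1}+1$, and $a_n=g_n(a_{n+1})$ because $g_n$ is non-decreasing. Thus $(a_n)\in K$.

Conversely, fix $(a_n)\in K$. Again $a_n<m_n$ for all $n$, so $\Phi_n(a_{n+1})$ ends in $g_n(a_{n+1})=a_n$. Define
\[
u_{n,n}=a_n,\qquad u_{n,N}=\Phi_n\circ\dots\circ\Phi_{N-1}(a_N)\quad(N>n).
\]
Every letter is special by (P1), so these words are special by Lemma~\ref{lem:bijection}. The maps $\Phi_i$ preserve the relation of being a non-empty proper suffix, so $u_{n,N}$ is a proper suffix of $u_{n,N+1}$. Let $p_n$ be the left-infinite word having all the $u_{n,N}$ as suffixes. It belongs to $R_n$, it ends in $a_n$, and $p_n=\Phi_n(p_{n+1})$. Finally, the $n$th term of any chain with last letters $(a_n)$ has every $u_{n,N}$ as a suffix, so $(p_n)$ is the only such chain.
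\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:decode}, $Y_1$ is an infinite minimal subshift strong orbit equivalent to $(X,T)$. By Lemmas~\ref{lem:components}, \ref{lem:descent} and~\ref{lem:limit}, it has exactly $|K|$ asymptotic components. It remains to choose the maps $g_n$.
\begin{itemize}
\item For $\kappa=k\in\N$, take $g_n(a)=\min\{a,k\}$. Then $K$ consists of the constant sequences with values $1,\dots,k$.
\item For $\kappa=\aleph_0$, take $g_n(a)=\min\{a,n\}$. Then $K$ consists of the sequences $(\min\{j,n\})_{n\ge1}$ with $j\in\N\cup\{\infty\}$.
\item For $\kappa=2^{\aleph_0}$, take $g_n(a)=\min\{\lceil a/2\rceil,2^n\}$. Then $K$ consists of the sequences with $a_1\in\{1,2\}$ and $a_{n+1}\in\{2a_n-1,2a_n\}$ for all $n$.\qedhere
\end{itemize}
\end{proof}

Corollary~\ref{cor:aut} follows from the case $\kappa=1$ and Proposition~\ref{prop:aut}.

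\begin{remark}\label{rem:entropy}
The subshift $Y_1$ always has zero entropy. Let $F_n$ be the total number of floors in the towers of level $n$, and let $h_n$ be their least height, so that $h_n\to\infty$. The word $x^{(1)}_{[0,L)}$ is determined by the floor containing $x$ and by the next $\lceil L/h_n\rceil$ letters of $x^{(n)}$. By (P1), there are two choices for each of these letters. So $Y_1$ has at most $F_n2^{\lceil L/h_n\rceil}$ words of length $L$, and its entropy is at most $(\log2)/h_n$ for every $n$. Hence the converse of \cite[Theorem 1.1]{ChD25} fails in every strong orbit equivalence class.
\end{remark}

\section{Asymptotic components of Toeplitz subshifts}\label{sec:toeplitz}

A sequence $y$ is \emph{Toeplitz} if each $t\in\Z$ has a period $h\ge1$ with $y_{t+ih}=y_t$ for all $i\in\Z$. A \emph{Toeplitz subshift} is the orbit closure of such a sequence. Gjerde and Johansen \cite[Theorem 8]{GJ00} proved that every infinite Toeplitz subshift is conjugate to the Vershik system of a properly ordered diagram with the equal path number property.

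\begin{proof}[Proof of Theorem~\ref{thm:toeplitz}]
Start the construction of Section~\ref{sec:main} from such a diagram. By Lemma~\ref{lem:diagram}, $B$ also has the equal path number property, so all towers of level $n$ have the same height $h_n$. Let $x$ be the minimal path and $y=x^{(1)}$. By \eqref{eq:levels}, $y=\tau_1\circ\dots\circ\tau_n(x^{(n+1)})$. This writes $y$ as a concatenation of words of length $h_{n+1}$, one of which starts at coordinate $0$. Since every block of $\tau_n$ begins with $1$ and ends with $m_n$, these words share their first $h_n$ letters and their last $h_n$ letters. So $h_{n+1}$ is a period for every $t\in[-h_n,h_n)$. As $h_n\to\infty$, the sequence $y$ is Toeplitz, and $Y_1$ is its orbit closure by minimality.
\end{proof}

\end{document}
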